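# ON THE FLUCTUATIONS OF APPROXIMATE PATTERN MATCHING AND LOSSY COMPRESSION FOR RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

For mixing random fields on $\mathbb Z^2$, we prove a central limit theorem for the approximate waiting-time at every distortion level, and we determine the dispersion of optimal lossy compression. We show that both Gaussian laws are false in every dimension $d\ge3$, even for finitely dependent fields.

**1. Introduction.** Rate distortion theory answers two questions about a large piece of a random image. How large must a codebook be to reproduce the piece with a given accuracy? How much of an independent database must be scanned before an approximate copy turns up? The classical answers are laws of large numbers [8]. To assess compression at finite block size, or coding schemes of Lempel–Ziv type, one needs the fluctuations as well.

This paper is about these fluctuations for dependent fields. The logarithm of the waiting-time is known to be asymptotically normal for i.i.d. databases [7, 8], and for exact matching in Gibbs fields [1]. For approximate matching in Gibbs fields, Chazottes, Redig and Verbitskiy [6] reduced the question to a central limit theorem for the log-probability of a distortion ball, which they left open.

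For optimal codes, the variance in the Gaussian approximation is called the dispersion. It is known for memoryless sources [13, 14, 17] and for Gaussian sources with memory [20, 22, 23], and it is related to the varentropy when Shannon's lower bound is tight [16]. For the symmetric binary Markov chain, Krishnamachari [18] proved that the normalized variance of the block tilted information converges, and conjectured that the limit is the dispersion. We know of no dispersion theorem at general distortion for dependent finite-alphabet fields in dimension $d\ge2$.

The difficulty is that the log-probability of a ball is the free energy of a disordered spin system, with the pattern acting as a random field. This system can be at low temperature however well the database mixes. For the optimal code, it is not even known to have a local interaction.

We show that the answer depends on the dimension. In the plane, the fluctuations are Gaussian in both problems (Theorem 2.4), with no assumption on the disordered system or on the optimal code. This gives, for instance, the dispersion of the planar Ising source at every noncritical temperature. In dimension $d\ge3$, the central limit theorem for matching still holds at small Hamming distortion, which is the regime of [6] (Theorem 2.5). In general it fails in both problems (Theorem 2.7).

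The planar proof has three ingredients. The first is the Kuhn–Tucker inequality for the optimal reproduction law, used as in Bell and Cover [3] and Kontoyiannis and Zhang [15]. It shows that optimal code lengths are additive up to boundary terms. The second is an equivalence of ensembles, obtained by re-encoding one mesoscopic cube. The third builds on the idea of Imry and Ma [12] and Aizenman and Wehr [2]: in the plane, a Gaussian bulk fluctuation cannot be bounded by a boundary term. We turn this into a variance estimate. The closest earlier result on free energies is Chatterjee's central limit theorem for the random field Ising model [5], which relies on a monotonicity that is absent here. Our counterexamples adapt the Peierls argument of Ding and Zhuang [9] to optimal codes.

*Outline of the paper.* Section 2 contains the definitions and the main theorems. Their consequences for waiting-times and codebook sizes are stated in Section 3. All proofs are in Section 4.

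**2. Set-up and main results.** Let $d\ge2$, $C_n=\{0,\dots,n-1\}^d$ and $N=n^d$. Distances are taken in the maximum norm. Fix finite alphabets $\mathcal A,\mathcal B$ and a distortion function $\rho:\mathcal A\times\mathcal B\to[0,\infty)$ with $\min_b\rho(a,b)=0$ for all $a$. For finite $V\subset\mathbb Z^d$, put
$$\Delta_V=\Delta_V(\omega,\sigma)=\sum_{x\in V}\rho(\omega_x,\sigma_x).$$
*Hamming distortion* is the case $\mathcal A=\mathcal B$, $|\mathcal A|\ge2$, $\rho(a,b)=\mathbf 1\{a\ne b\}$.

By a *Gibbs measure* we mean a stationary Gibbs measure for a translation-invariant, finite-range interaction without hard constraints [11]. If $\mathbb P$ is such a measure, $B$ is a cube of side $L$, and $V$ is disjoint from $B$ and $V'$, then
$$\Big|\log\frac{\mathbb P(\sigma_B\mid\sigma_V)}{\mathbb P(\sigma_B)}\Big|\le CL^{d-1},\qquad \mathbb P(\sigma_{V'}\mid\sigma_V)\ge e^{-C|V'|}.\tag{2.1}$$

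The pattern $\omega\in\mathcal A^{\mathbb Z^d}$ has law $\mathbb Q$, called the source. Throughout the paper the source is local in the following sense.

DEFINITION 2.1. The source is *local* if $\omega$ is a translation-equivariant function of an i.i.d. field $(\xi_x)$ and, for every integer $r\ge0$, there is an equivariant field $\omega^{(r)}$ such that $\omega^{(r)}_x$ depends only on $(\xi_y)_{|y-x|\le r}$ and
$$\Pr(\omega_x\ne\omega^{(r)}_x)\le Ce^{-cr}.\tag{2.2}$$

A finitary factor of an i.i.d. field is local if its coding radius has exponential tails. By Spinka [21, Theorem 1.1 and the remarks following it], this covers all Gibbs measures with exponential strong spatial mixing, hence the Dobrushin regime. For $d=2$, exponential weak spatial mixing suffices [19, 21]. So every planar Gibbs measure that satisfies the mixing condition of [6], recalled in (3.1), is local.

The pure phases of the planar Ising model below the critical temperature are local too. Indeed, they are obtained by coloring the clusters of the dual of a subcritical random-cluster model. That model is a finitary factor with exponential tails [21], and the finite clusters of its dual have exponential tails.

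We treat two problems together. A *kernel* is a function $k\ge0$ on $\mathcal A^V\times\mathcal B^V$ such that $k(\omega,\cdot)\not\equiv0$ for all $\omega$. Put
$$Z_\nu[k]=\sum_{\sigma\in\mathcal B^V}\nu(\sigma)k(\omega_V,\sigma),\qquad f[k]=-\log Z_\nu[k],$$
where the probability measure $\nu$ used in $f[k]$ is chosen as follows.

- **(M)** *Matching:* $\nu$ is the marginal of a given Gibbs measure $\mathbb P$ on $\mathcal B^{\mathbb Z^d}$, the database.
- **(C)** *Coding:* $\nu$ minimizes $\mathbb E(-\log Z_\nu[k])$. We then call $\nu$ *optimal* for $k$.

The main quantities are
$$J_n=f\big[\mathbf 1\{\Delta_{C_n}\le\varepsilon N\}\big],\qquad j_V=f\big[e^{-\lambda\Delta_V}\big].$$
In (M), $J_n$ is the variable $-\log\mathbb P([\omega_{C_n}]^\varepsilon)$ of [6]. In (C), $J_n$ is the ideal code length of [15], and $j_V$ is the tilted information of the block $\omega_V$ [17], up to an additive constant.

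The rate distortion function is $\mathcal R=\lim_n\mathcal R_n$, where
$$\mathcal R_n(\varepsilon)=N^{-1}\inf H(\mathbb J\,\|\,\mathbb Q_{C_n}\times\nu).$$
The infimum is over joint laws $\mathbb J$ with first marginal $\mathbb Q_{C_n}$ and $\int\Delta_{C_n}d\mathbb J\le\varepsilon N$. In (M) we take $\nu=\mathbb P_{C_n}$, and in (C) we also minimize over $\nu$. The function $\mathcal R$ is bounded, convex and nonincreasing, and it vanishes for large $\varepsilon$.

DEFINITION 2.2. A level $\varepsilon>0$ is *regular* if $\mathcal R(\varepsilon)>0$ and $\mathcal R$ is differentiable at $\varepsilon$. We then take $\lambda=-\mathcal R'(\varepsilon)>0$.

LEMMA 2.3. *In* (M), *every $\varepsilon>0$ with $\mathcal R(\varepsilon)>0$ is regular. In* (C), *this holds with at most countably many exceptions.*

Here is our main result.

THEOREM 2.4. *Let $d=2$ and let $\varepsilon$ be regular. In both problems, the limit*
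$$\mathcal V=\lim_{n\to\infty}N^{-1}\operatorname{Var}j_{C_n}\tag{2.3}$$
*exists and is finite, $\operatorname{Var}(J_n-j_{C_n})=o(N)$, and*
$$\frac{J_n-\mathbb EJ_n}{\sqrt N}\Longrightarrow\mathcal N(0,\mathcal V).\tag{2.4}$$

No mixing is required of $\mathbb P$. We have $\mathbb EJ_n/N\to\mathcal R(\varepsilon)$, but one cannot expect to center at $N\mathcal R(\varepsilon)$. Even the entropy of a square has a boundary term of order $n=\sqrt N$. We do not compute the corresponding correction to $\mathbb EJ_n$.

THEOREM 2.5. *In* (M) *with Hamming distortion, the conclusions of Theorem* 2.4 *hold in every dimension $d\ge2$ for all sufficiently small $\varepsilon>0$.*

For Hamming distortion, the limit is degenerate only in the obvious case.

PROPOSITION 2.6. *In Theorem* 2.4 *or* 2.5, *suppose that the distortion is Hamming and that $\mathbb Q$ is also a Gibbs measure. Then $\mathcal V=0$ if and only if $\mathbb P$ in* (M), *respectively $\mathbb Q$ in* (C), *is the uniform product measure.*

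The restriction to the plane in Theorem 2.4 cannot be removed.

THEOREM 2.7. *Let $d\ge3$. There exist*

(a) *an instance of* (M) *with $\mathbb Q$ the fair coin-tossing measure and $\mathbb P$ a finitely dependent Gibbs measure, and*

(b) *an instance of* (C) *with $\mathbb Q$ a local, finitely dependent Markov random field,*

*with the following property. For all $\varepsilon$ in some interval on which $\mathcal R>0$, the sequence $(J_n-\mathbb EJ_n)/\sqrt N$, $n=2,4,8,\dots$, is tight, and none of its limit laws is Gaussian or a point mass.*

The distortion functions in these examples are not Hamming. We do not know whether Gibbs examples with Hamming distortion exist.

**3. Waiting-time fluctuations and dispersion.** Let $\sigma$ have law $\mathbb P$ and be independent of $\omega$. The approximate waiting-time $\mathbf W_n^\varepsilon$ is the smallest volume $|C_m|$ such that
$$\sum_{y\in C_n}\rho(\omega_y,\sigma_{x+y})\le\varepsilon N\quad\text{for some $x$ with }C_n+x\subseteq C_m.$$
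Following [6], we call $\mathbb P$ *nonuniformly exponentially $\varphi$-mixing* if
$$|\mathbb P(E\mid E')-\mathbb P(E)|\le C|V|e^{-c\,\mathrm{dist}(V,V')}\tag{3.1}$$
for all events $E,E'$ depending on disjoint finite sets $V,V'$, with $\mathbb P(E')>0$.

THEOREM 3.1. *Assume* (3.1) *and the hypotheses of Theorem* 2.4 *or* 2.5 *for problem* (M). *Then*
$$\frac{\log\mathbf W_n^\varepsilon-\mathbb EJ_n}{\sqrt N}\Longrightarrow\mathcal N(0,\mathcal V).$$
*In the example of Theorem* 2.7(a), *no affine normalization of $\log\mathbf W_n^\varepsilon$ converges to a nondegenerate Gaussian law.*

Let $\mathbf M_n(\varepsilon,\alpha)$ be the smallest size of a codebook in $\mathcal B^{C_n}$ which, with probability at least $1-\alpha$, contains a word $\sigma$ with $\Delta_{C_n}(\omega,\sigma)\le\varepsilon N$. Let $z_\alpha$ be the upper $\alpha$-quantile of the standard normal law.

THEOREM 3.2. *Let $d=2$ and let $\varepsilon$ be regular for problem* (C). *For every $\alpha\in(0,1)$,*
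$$\log\mathbf M_n(\varepsilon,\alpha)=\mathbb EJ_n+n\sqrt{\mathcal V}\,z_\alpha+o(n),$$
*with $\mathcal V$ given by* (2.3). *In the example of Theorem* 2.7(b), *there are no sequences $a_n,b_n$ such that $\log\mathbf M_n(\varepsilon,\alpha)=a_n+b_nz_\alpha+o(\sqrt N)$ for all $\alpha$.*

Thus the dispersion of a planar source is the limiting variance per site of its block tilted information.

**4. Proofs.**

4.1. *Preliminaries and proof of Lemma* 2.3. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-p})$ for every $p$. Our bounds are uniform in the sets and radii involved, so polynomially many such events may be intersected. We write $r_n=\lceil\log^2n\rceil$.

The first lemma is classical [3, 15]. It applies to any law of the pattern.

LEMMA 4.1. *A measure $\nu^*$ is optimal for $k$ if and only if $\mathbb E(Z_\nu[k]/Z_{\nu^*}[k])\le1$ for all $\nu$. The variable $Z_{\nu^*}[k]$ is almost surely unique, and for each $\nu$,*
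$$\Pr\big(Z_\nu[k]>e^uZ_{\nu^*}[k]\big)\le e^{-u}.\tag{4.1}$$
*For two independent patterns and a product kernel, the product of the optimal measures is optimal.*

PROOF. The criterion is the first-order condition for maximizing the concave function $\nu\mapsto\mathbb E\log Z_\nu[k]$. Uniqueness follows from strict concavity of the logarithm, and (4.1) is Markov's inequality. It suffices to check the criterion for point masses $\nu$, and in the product case the expectation then factorizes. $\square$

A function of $\omega$ is *Lipschitz* if changing one letter changes it by at most a constant independent of $n$. For example, $-\log Z_\nu[e^{-\lambda\Delta_V}]$ is Lipschitz, uniformly in $\nu$. Write
$$\nabla_xU=U-\mathbb E(U\mid\xi_y,\ y\ne x).$$

LEMMA 4.2. *If $U$ is a Lipschitz function of $\omega_{C_n}$, then for every $p\ge2$,*
$$\|\nabla_xU\|_p\le C_pe^{-c_p\mathrm{dist}(x,C_n)},\qquad\|U-\mathbb EU\|_p\le C_p\sqrt N.$$

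PROOF. Resample $\xi_x$, and let $S_x$ be the set of sites at which $\omega$ changes. By (2.2), $\Pr(y\in S_x)\le Ce^{-c|x-y|}$. The change in $U$ is at most $C|S_x\cap C_n|$, so Minkowski's inequality gives the first bound. The second follows from Burkholder's inequality, revealing the $\xi_x$ one at a time. $\square$

Next we need a version of the generalized equipartition property [8] with good error probabilities. We extend $\mathcal R$ from $(0,\infty)$ to $0$ by continuity, and put
$$\Phi_V(t)=f[\mathbf 1\{\Delta_V\le t\}],\qquad\Phi=\Phi_{C_n}.$$

LEMMA 4.3. *Fix $\kappa>0$. For $t\ge0$, w.o.p. $\Phi(t)\ge N(\mathcal R(t/N)-\kappa)$. For $t\ge\kappa N$, w.o.p. $\Phi(t)\le N(\mathcal R(t/N)+\kappa)$.*

PROOF. Take $\mathbb J,\nu$ attaining $\mathcal R_m(y)$, and pack $C_n$ with cubes of side $m$. Let the channel $\Gamma(\sigma\mid\omega)$ apply the conditional law of $\mathbb J$ independently in each cube, and choose letters of zero distortion at the remaining sites. Let $\nu_n$ be the product of the copies of $\nu$ and of the uniform measure on the remaining sites. In (M), (2.1) gives $\mathbb P_{C_n}\ge e^{-CN/m-o(N)}\nu_n$. Hence, in both problems, $\limsup_n\mathcal R_n\le\mathcal R_m+C/m$. So $\mathcal R$ exists and $\mathcal R\le\mathcal R_m+C/m$.

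Under $\Gamma(\cdot\mid\omega)$, both $\Delta_{C_n}$ and $\log(\Gamma/\nu_n)$ are sums of independent bounded terms, and their means are Lipschitz in $\omega$. Fix $\kappa'>0$. By Lemma 4.2 and Chebyshev's inequality, w.o.p. $\Gamma(\cdot\mid\omega)$ gives mass at least $1/2$ to the set where these sums are at most $(y+\kappa')N$ and $(\mathcal R_m(y)+\kappa')N$ respectively. Then
$$\nu_n\big(\Delta_{C_n}\le(y+\kappa')N\big)\ge\tfrac12e^{-N(\mathcal R_m(y)+\kappa')}.$$
Taking $m$ large and finitely many values of $y$ gives the upper bound, by (4.1) in problem (C).

For the lower bound, let $\lambda\ge0$ be arbitrary. By the Gibbs variational principle,
$$N^{-1}\mathbb Ej_{C_n}=\inf_y\,(\mathcal R_n(y)+\lambda y)\longrightarrow\phi(\lambda):=\inf_y\,(\mathcal R(y)+\lambda y).$$
Since $\mathbf 1\{\Delta\le t\}\le e^{\lambda(t-\Delta)}$, (4.1) and Lemma 4.2 give, w.o.p.,
$$\Phi(t)\ge j_{C_n}-\lambda t-r_n\ge N\phi(\lambda)-\lambda t-\kappa N/2.$$
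Finally, $\mathcal R(y)=\sup_{\lambda\ge0}(\phi(\lambda)-\lambda y)$, and finitely many $\lambda$ achieve this within $\kappa/2$ for all $y\ge0$. $\square$

We also have $\|J_n\|_4\le CN$. This follows from (2.1) in (M), and from (4.1) with $\nu$ uniform in (C). In particular, $\mathbb EJ_n/N\to\mathcal R(\varepsilon)$.

We now prove Lemma 2.3. The statement for (C) follows from convexity. In (M), $-\partial_\lambda^2j_{C_n}$ is the variance of $\Delta_{C_n}$ under $\mathbb P$ tilted by $e^{-\lambda\Delta_{C_n}}$. Condition on all spins except those in $C_n$ on a sublattice whose spacing exceeds the interaction range. The remaining spins are independent, with probabilities bounded below locally uniformly in $\lambda$. So the variance is at least a constant times the number of these sites with $\rho(\omega_x,\cdot)\not\equiv0$.

If that number vanishes almost surely, then $\mathcal R\equiv0$. Otherwise $\phi$ is strictly concave. A corner of $\mathcal R$ would make $\phi$ affine on an interval, so there is none. $\square$

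4.2. *Proof of Theorem* 2.4. We first replace $J_n$ by a Lipschitz function. For $0\le\delta<\lambda$, put
$$\psi(y)=\lambda y+\delta|y|,\qquad F_{n,\delta}=f\big[e^{-\psi(\Delta_{C_n}-\varepsilon N)}\big].$$
These functions are Lipschitz uniformly in $\delta$, and $F_{n,0}=j_{C_n}-\lambda\varepsilon N$.

PROPOSITION 4.4. *Let $d\ge2$, let $\varepsilon$ be regular and fix $\delta\in(0,\lambda)$. Then $\|J_n-F_{n,\delta}\|_2=O(N^{1/3})$.*

PROOF. Choose $\eta\in(0,\varepsilon/4)$ so that the one-sided derivatives of $\mathcal R$ on $[\varepsilon-4\eta,\varepsilon+4\eta]$ are within $\delta/2$ of $-\lambda$. Put $L=\lfloor n^{1/3}\rfloor$, $u=\eta L^d$ and $t_0=\varepsilon N$. Pack $C_n$ with disjoint cubes $B$ of side $L$, leaving $o(N)$ sites uncovered. For each $B$, let
$$B'=\{x\in C_n:\mathrm{dist}(x,B)>2r_n\}.$$

*Step* 1: *cutting out a cube.* For $s,s'\ge0$, w.o.p.,
$$\Phi(s+s')\le\Phi_B(s)+\Phi_{B'}(s')+o(L^d),\tag{4.2}$$
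$$-\log\nu(\Delta_B\le s,\ \Delta_{B'}\le s')\ge\Phi_B(s)+\Phi_{B'}(s')-o(L^d).\tag{4.3}$$
Here $\nu=\mathbb P$ in (M), and $\nu$ is any fixed probability measure in (C).

In (M), both bounds follow from (2.1), filling the $o(L^d)$ sites between $B$ and $B'$ with letters of zero distortion. In (C), (4.2) follows from (4.1), applied to the product of the two optimal measures and the uniform measure on the gap.

For (4.3) in (C), let $\tilde\nu,\tilde\nu'$ be optimal for the two indicator kernels when the pattern is $\omega^{(r_n)}$. The restrictions of this pattern to $B$ and $B'$ are independent, so $\tilde\nu\times\tilde\nu'$ is optimal for the product kernel. W.o.p. $\omega^{(r_n)}=\omega$ on $C_n$. Hence, by (4.1), w.o.p.,
$$\nu(\Delta_B\le s,\ \Delta_{B'}\le s')\le e^{r_n}\,\tilde\nu(\Delta_B\le s)\,\tilde\nu'(\Delta_{B'}\le s').$$
Now apply (4.1), with the pattern $\omega$, to each factor.

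*Step* 2: *the slope of $\Phi$.* We claim that, for $|t-t_0|\le\eta N$ and $v=\pm u$, w.o.p.,
$$\Phi(t+v)\le\Phi(t)-\lambda v+\delta u.\tag{4.4}$$
Call an integer $s\in[0,t+1]$ *admissible* if $s\le(\varepsilon+2\eta)L^d$ when $v=u$, and if $s\ge(\varepsilon-2\eta)L^d$ when $v=-u$.

Let $\sigma$ satisfy $\Delta:=\Delta_{C_n}\le t$. The average of $\Delta_B$ over the cubes is $(\Delta/N+o(1))L^d$. If $v=u$, choose $B$ with $\Delta_B$ at most the average, and put $s=\lceil\Delta_B\rceil$. If $v=-u$, choose $B$ with $\Delta_B$ at least the average, and put $s=\lceil\Delta_B+t-\Delta\rceil$, which is at least $(t/N-o(1))L^d$. In both cases $s$ is admissible, $\Delta_B\le s$ and $\Delta_{B'}\le t+1-s$.

The ball of radius $t$ is therefore covered by polynomially many sets of this form. By (4.3), w.o.p. there are $B$ and an admissible $s$ with
$$\Phi(t)\ge\Phi_B(s)+\Phi_{B'}(t+1-s)-o(L^d).$$
Since $s+v\ge\eta L^d$, we can use (4.2) with the radii $s+v-1$ and $t+1-s$, and then Lemma 4.3 in $B$. This gives, w.o.p.,
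$$\Phi(t+v)-\Phi(t)\le L^d\big[\mathcal R((s+v)/L^d)-\mathcal R(s/L^d)\big]+\delta u/2.$$
By convexity and admissibility, the bracket is at most
$$\mathcal R(\varepsilon+3\eta)-\mathcal R(\varepsilon+2\eta)\le(-\lambda+\delta/2)\eta\qquad\text{if }v=u,$$
$$\mathcal R(\varepsilon-3\eta)-\mathcal R(\varepsilon-2\eta)\le(\lambda+\delta/2)\eta\qquad\text{if }v=-u.$$
This proves (4.4).

*Step* 3: *comparison of the kernels.* Let $\mathcal T=(t_0+u\mathbb Z)\cap[0,N\max\rho+u]$. W.o.p.,
$$\Phi(t_0)\le\Phi(t)+\psi(t-t_0)\qquad\text{for all }t\in\mathcal T.\tag{4.5}$$
For $|t-t_0|\le\eta N$, this follows by iterating (4.4) from $t$ towards $t_0$. For the other $t$, it follows from Lemma 4.3, because $\mathcal R(y)+\lambda(y-\varepsilon)\ge\mathcal R(\varepsilon)$ and $\delta|t-t_0|\ge\delta\eta N$.

Since $\psi$ is increasing, vanishes at $0$ and has slope at most $2\lambda$,
$$\mathbf 1\{\Delta\le t_0\}\le e^{-\psi(\Delta-t_0)}\le e^{2\lambda u}\sum_{t\in\mathcal T}e^{-\psi(t-t_0)}\mathbf 1\{\Delta\le t\}.$$
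Together with (4.1) and (4.5), this yields, w.o.p.,
$$J_n-2\lambda u-r_n-\log|\mathcal T|\le F_{n,\delta}\le J_n+r_n.$$
Both variables have $L^4$ norm $O(N)$, so the exceptional event is negligible. $\square$

Now let $d=2$. The next lemma says that a square makes the same contribution to all our free energies, up to a boundary term.

LEMMA 4.5. *There are $a<\infty$ and $\tau(L)\to0$ with the following property. For each square $B$ of side $L$ there is a function $G_B$ of $\xi_B$ such that, for all finite $V\supseteq B$, all real $t$ and all $\delta\le1/L$,*
$$\Pr\big(|f[e^{-\psi(\Delta_V-t)}]-G_B-H|>aL\big)\le\tau(L)$$
*for some function $H$ of $\xi_{B^c}$.*

PROOF. Let $r(x)+1$ be the distance from $x$ to whichever of $B$ and $B^c$ does not contain it, and put $\omega'_x=\omega_x^{(r(x))}$. Then $\omega'_B$ is a function of $\xi_B$, and $\omega'_{B^c}$ is a function of $\xi_{B^c}$.

Let $T$ be the number of sites where $\omega'$ and $\omega$ differ, and let $\ell=\lceil L^{1/8}\rceil$. By (2.2), with probability tending to one, $T$ equals the number of $x$ with $r(x)\le\ell$ and $\omega'_x\ne\omega_x^{(\ell)}$. That number has mean $O(L)$. Its variance is $O(L\ell^3)=o(L^2)$, since it is a sum of $O(L\ell)$ indicators, each independent of all but $O(\ell^2)$ others. So $\Pr(T>CL)\to0$ for a suitable $C$.

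On $\{T\le CL\}$, the kernel $k=e^{-\psi(\Delta_V(\omega,\sigma)-t)}$ is within a factor $e^{O(L)}$, uniformly in $\sigma$, of
$$k'=e^{-\lambda\Delta_B(\omega',\sigma)}\,e^{-\psi(\Delta_{V\setminus B}(\omega',\sigma)-t)}.$$
Let $G_B$ and $H$ be the values of $f$ on these two factors, computed with the pattern $\omega'$. In (M), the claim follows from (2.1). In (C), $f[k']=G_B+H$ by Lemma 4.1. The claim follows by applying (4.1) with $u=L$ to each of $k$ and $k'$, taking for $\nu$ the optimal measure of the other kernel. $\square$

The following proposition is the step that requires $d=2$. Let $\mathcal D_l$ be the partition of $\mathbb Z^2$ into dyadic squares of side $2^l$.

PROPOSITION 4.6. *Let $U_n$ be Lipschitz functions of $\omega_{C_n}$. Suppose that there are $a<\infty$ and $\tau(L)\to0$ such that, for each fixed $L=2^l$, all but $o(n^2)$ of the squares $B\in\mathcal D_l$ in $C_n$ satisfy*
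$$\Pr(|U_n-H|>aL)\le\tau(L)\tag{4.6}$$
*for some function $H=H_{n,B}$ of $\xi_{B^c}$. Then $\operatorname{Var}U_n=o(n^2)$. The same holds along any subsequence.*

PROOF. Write $U=U_n=\sum_SU_S$ for the Hoeffding decomposition with respect to $\xi$, indexed by finite sets $S\subset\mathbb Z^2$. Let $N_l(S)$ be the number of squares of $\mathcal D_l$ that meet $S$, and put
$$v_n(l)=n^{-2}\sum_{B\in\mathcal D_l}\mathbb E\operatorname{Var}(U\mid\xi_{B^c})=n^{-2}\sum_SN_l(S)\|U_S\|_2^2.$$
Then $v_n(l)$ is nonincreasing in $l$, and by Lemma 4.2,
$$n^{-2}\operatorname{Var}U\le v_n(l)\le v_n(0)\le C.$$
Every subsequence has a further subsequence along which $v_n(l)\to v(l)$ for all $l$. It suffices to prove that $\lim_lv(l)=0$.

Fix $i<l$ and $L=2^l$. For $B\in\mathcal D_l$ and its subsquares $b\in\mathcal D_i$, define $g_b$ and $e_B$ by
$$g_b=\mathbb E(U\mid\xi_{B^c},\xi_b)-\mathbb E(U\mid\xi_{B^c}),\qquad U-\mathbb E(U\mid\xi_{B^c})=\sum_{b\subset B}g_b+e_B.$$
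The remainder $e_B$ is the sum of the $U_S$ for which $S$ meets at least two subsquares of $B$. Hence it is orthogonal to the $g_b$, and
$$n^{-2}\sum_B\mathbb Ee_B^2\le v_n(i)-v_n(l).\tag{4.7}$$

Given $\xi_{B^c}$, the $g_b$ are independent and centered. Let $s_B^2$ be the conditional variance of their sum. Lemma 4.2 and the conditional Efron–Stein inequality give
$$\|g_b\|_3\le\sum_{x\in b}\|\nabla_xU\|_3\le C4^i,\qquad\|s_B^2\|_2\le\sum_{x\in B}\|\nabla_xU\|_4^2\le CL^2.\tag{4.8}$$

Fix $\eta>0$. A Gaussian variable with standard deviation at least $\eta L$ avoids any given interval of length $2(a+1)L$ with probability at least some $q_\eta>0$, independent of $L$. On the other hand, if $|U-H|\le aL$ and $|e_B|\le L$, then $\sum_bg_b$ lies in such an interval, determined by $\xi_{B^c}$. Apply the Berry–Esseen theorem conditionally on $\xi_{B^c}$, on the event $\{s_B\ge\eta L\}$. By (4.8), the mean error is at most $C_iL^2/(\eta L)^3$. So every square satisfying (4.6) obeys
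$$q_\eta\Pr(s_B\ge\eta L)\le\tau(L)+L^{-2}\mathbb Ee_B^2+C_i\eta^{-3}L^{-1}.$$
Also, by (4.8) and the Cauchy–Schwarz inequality,
$$L^{-2}\mathbb E\operatorname{Var}(U\mid\xi_{B^c})\le\eta^2+C\Pr(s_B\ge\eta L)^{1/2}+L^{-2}\mathbb Ee_B^2.$$

Sum over these squares with weights $L^2/n^2$, using Jensen's inequality and (4.7). All other squares contribute $o(1)$ to $v_n(l)$, by Lemma 4.2. Letting $n\to\infty$, we get
$$v(l)\le\eta^2+C_\eta\big(\tau(2^l)+v(i)-v(l)+C_i2^{-l}\big)^{1/2}+v(i)-v(l).$$
Now let $l\to\infty$, then $i\to\infty$, then $\eta\to0$. $\square$

We can now finish the proof of the theorem. Let $\delta_n\to0$, and write $F_n=F_{n,\delta_n}$. Put $S_{n,m}=\sum_Qj_Q$, where $Q$ runs over the cubes $C_m+mx$, $x\in\mathbb Z^d$, contained in $C_n$. We claim that
$$\lim_{m\to\infty}\limsup_{n\to\infty}N^{-1}\operatorname{Var}(F_n-S_{n,m})=0.\tag{4.9}$$
By a diagonal argument, it is enough to show that $U_n=F_n-S_{n,m_n}$ has variance $o(N)$ along any subsequence with $m_n\to\infty$ and $m_n/n\to0$.

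For fixed $l$, all but $o(n^2)$ of the squares $B\in\mathcal D_l$ in $C_n$ lie inside a single cube $Q$ of the sum. Lemma 4.5 applies to both $F_n$ and $j_Q$, and $G_B$ cancels in their difference. The other terms of $S_{n,m_n}$ change by $O(T)$ in total when $\omega$ is replaced by $\omega'$, and they then depend only on $\xi_{B^c}$. Thus (4.6) holds, and Proposition 4.6 proves (4.9).

For fixed $m$, the variable $(S_{n,m}-\mathbb ES_{n,m})/\sqrt N$ converges to some $\mathcal N(0,\mathcal V_m)$, with convergence of variances. Indeed, with $\omega^{(r)}$ in place of $\omega$, this is the central limit theorem for bounded, finitely dependent stationary fields. By (2.2),
$$\|\nabla_x(j_Q(\omega)-j_Q(\omega^{(r)}))\|_2\le C_me^{-c\max(r,\mathrm{dist}(x,Q))}.$$
So, by the Efron–Stein inequality, the normalized error tends to zero as $r\to\infty$, uniformly in $n$.

It follows from (4.9) that $\mathcal V_m$ converges to some $\mathcal V$, that $N^{-1}\operatorname{Var}F_n\to\mathcal V$, and that $(F_n-\mathbb EF_n)/\sqrt N\Rightarrow\mathcal N(0,\mathcal V)$. The choice $\delta_n=0$ gives (2.3). By Proposition 4.4, we can also choose $\delta_n\to0$ so slowly that $\|J_n-F_n\|_2=o(\sqrt N)$, which gives (2.4). Comparing the two choices through (4.9) gives $\operatorname{Var}(J_n-j_{C_n})=o(N)$. $\square$

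4.3. *Proof of Theorem* 2.5. Only (4.9) used $d=2$, so we must show again that $\operatorname{Var}U_n=o(N)$.

The slope $\lambda$ tends to infinity as $\varepsilon\to0$. Otherwise $\phi$ would be eventually constant, contrary to its strict concavity. Add the one-site terms $\lambda\mathbf 1\{\sigma_x\ne\omega_x\}$ to the interaction of $\mathbb P$. Each one-site conditional law then gives the letter $\omega_x$ probability at least $1-Ce^{-\lambda}$. For small $\varepsilon$, Dobrushin's condition [11, Chapter 8] therefore holds uniformly in $\omega$. So there is a unique Gibbs state $\mu_\omega$, and the finite-volume states converge to it uniformly in $\omega$ and in the boundary condition.

Resample $\xi_x$ to obtain $\hat\omega$, and let $S=S_x$. If $S\subset C_n$, then
$$F_n(\hat\omega)-F_n(\omega)=-\log\big\langle e^{-\lambda(\Delta_S(\hat\omega,\cdot)-\Delta_S(\omega,\cdot))}\big\rangle+O(\delta_n|S|),$$
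where $\langle\cdot\rangle$ denotes $\mathbb P$ tilted by the kernel of $F_n$. On a cube of fixed size in $C_n$, the conditional laws of this measure are within a factor $e^{O(\delta_n)}$ of those of $\mu_\omega$.

Suppose that $x$ lies in a cube $Q$ of $S_{n,m_n}$, at distance at least $\sqrt{m_n}$ from $Q^c$. On the event that $S$ is within a fixed distance of $x$, we may then replace $\langle\cdot\rangle$ by $\mu_\omega$ with a uniform error $o(1)$. The same applies to $j_Q$, so the increment of $U_n$ is $o(1)$ on this event. The increment is always at most $C|S|$, and the radius of $S$ around $x$ has exponential tails. Hence $\|\nabla_xU_n\|_2\to0$ uniformly over these sites, which are all but $o(N)$ sites of $C_n$. The Efron–Stein inequality and Lemma 4.2 finish the proof. $\square$

4.4. *Proof of Proposition* 2.6. For a cube $B$ of side $L$ and a law $\mu$ on $\mathcal A^B$, put
$$g=\mu(\omega_B)/\mathbb Q(\omega_B\mid\omega_{B^c}).$$
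This function depends on finitely many sites. Under $g\,d\mathbb Q$, the block $\omega_B$ has law $\mu$ and is independent of $\omega_{B^c}$, whose law is unchanged. The sum of the translates of $g$ with $B\subset C_n$ has variance $O(N)$, by Lemma 4.2. By the Cauchy–Schwarz inequality, $\mathcal V>0$ as soon as the covariances of $j_{C_n}$ with these translates have one sign and are bounded away from zero.

In (M), take $\mu=\delta_\zeta$. By (2.1), $j_{C_n}=j_B+j_{C_n\setminus B}+O(L^{d-1})$, so
$$\operatorname{Cov}(j_{C_n},g)=j_B(\zeta)-\mathbb Ej_B+O(L^{d-1}).$$
If $\mathcal V=0$, then $j_B$ has oscillation $O(L^{d-1})$ for every $L$. Now $e^{-j_B}$ is proportional to the marginal of the field obtained by sending $\mathbb P$ through the memoryless channel proportional to $e^{-\lambda\rho}$. That field thus has maximal entropy and is uniform. The matrix $e^{-\lambda\rho}$ is invertible, so $\mathbb P$ is uniform.

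In (C), take $\mu$ uniform. For uniform $\nu$, $-\log Z_\nu[e^{-\lambda\Delta_B}]$ is a constant $c_B$. By Lemma 4.1, this $\nu$ is optimal if and only if $\mathbb Ee^{-\lambda\Delta_B(\omega,\sigma)}$ is constant in $\sigma$. By invertibility, this happens exactly when $\omega_B$ is uniform. The product statement of Lemma 4.1 and the definition of optimality give
$$\mathbb E(g\,j_{C_n})\ge c_B+\mathbb Ej_{C_n\setminus B},\qquad\mathbb Ej_{C_n}\le\mathbb Ej_B+\mathbb Ej_{C_n\setminus B}.$$
The covariance is therefore at least $c_B-\mathbb Ej_B$, which is positive unless $\mathbb Q_B$ is uniform.

Conversely, in the uniform cases $j_{C_n}$ is constant. $\square$

4.5. *Proof of Theorem* 2.7. In both examples, the reproduction contains an Ising spin field that must choose between two ordered phases. We first show that this rules out a Gaussian limit.

Let $n$ be a power of $2$, and let $h$ be uniform on $\{\pm1\}^{C_n}$. Let $\sigma$ range over a finite set and have a component $s\in\{\pm1\}^{C_n}$. Given a probability measure $\nu$ and a positive kernel $k$, put
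$$Z(h)=\sum_\sigma\nu(\sigma)k(h,\sigma),\qquad f(h)=-\log Z(h).$$
For $A\subset C_n$, let $h^A$ be $h$ with its signs reversed on $A$, and let $\partial A$ be the set of nearest-neighbor edges joining $A$ to $C_n\setminus A$. Let $\partial s$ be the set of edges of $C_n$ on which $s$ disagrees. Put $\gamma=0.7$.

LEMMA 4.7. *Let $d\ge3$ and let $\beta$ be large enough, depending only on $d$. Suppose that, for all large $n$:*

(i) $Z(-h)=Z(h)$;

(ii) *changing one $h_x$ from $-s_x$ to $s_x$ increases $\log k(h,\sigma)$ by an amount in $[0.99\gamma,\gamma]$;*

(iii) *for every $A\subset C_n$,*
$$\mathbb E\sum_{\sigma:\,\partial A\subset\partial s}\frac{\nu(\sigma)k(h,\sigma)}{Z(h^A)}\le e^{-\beta|\partial A|}.$$

*Then $Y_n(h)=(\mathbb Ef-f(h))/(\gamma\sqrt N)$ is tight, and none of its limit laws is Gaussian or a point mass.*

PROOF. Given $h$, sample $\sigma$ with probability $\nu(\sigma)k(h,\sigma)/Z(h)$. The first two steps follow [9], with the coarse-graining of [4, 10].

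*Step* 1: *counting contours.* Fix $x\in C_n$. Let $\mathcal C_p$ be the family of sets $A\ni x$ such that $|A|\le N/2$, $|\partial A|=p$, and both $A$ and $C_n\setminus A$ are connected. A minimal edge cut is connected when two edges on a common cycle of a generating family are declared adjacent [24, Lemma 1]. Plaquettes generate the cycles of $C_n$, so $\partial A$ is connected by steps of bounded length.

Let $A_i$ be the union of the dyadic cubes of side $2^i$ in which $A$ has density greater than $1/2$. For a box $Q$ with sides at most $\ell$, the $\ell^1$ Poincaré inequality reads
$$\min(|Q\cap A|,|Q\setminus A|)\le C\ell\,|\partial A\cap Q|.$$
Applied to each dyadic cube, it gives $|A\triangle A_i|\le C2^ip$. Applied to pairs of adjacent cubes, it shows that at most $m_i=Cp2^{-i(d-1)}$ pairs have exactly one member in $A_i$, and that each such pair contains an edge of $\partial A$.

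Let $i_0$ be the first $i$ with $m_i<1$ or $2^i=n$. Then $A_{i_0}=\emptyset$, since $|A|\le N/2$, and $4^{i_0}\le Cp$, since $d\ge3$. It follows that $|A|\le Cp^{3/2}$, so $x$ is within distance $Cp$ of $\partial A$.

For $i<i_0$, select an edge of $\partial A$ in each of the pairs just counted, and list these edges along a traversal of a spanning tree of $\partial A$. This gives at most $m_i$ points, reached from $x$ by steps of total length at most $Cp$. Each point determines its pair up to boundedly many choices, and the pairs determine $A_i$ up to complementation. Counting the possible steps, we find
$$\#\{A_i:A\in\mathcal C_p\}\le\big(C(1+p/m_i)\big)^{dm_i}\le\exp\big(C(i+1)4^{-i}p\big).\tag{4.10}$$

*Step* 2: *long-range order.* Put $X_A=f(h)-f(h^A)$. Given $h$ outside $A\triangle A'$, the difference $X_A-X_{A'}$ is centered, and by (ii) it has bounded differences. McDiarmid's inequality gives
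$$\Pr(X_A-X_{A'}>u)\le\exp(-cu^2/|A\triangle A'|).$$
Write $X_A=\sum_{i<i_0}(X_{A_i}-X_{A_{i+1}})$, and use the thresholds $u_i=\beta p2^{-i/4}/20$, whose sum is less than $\beta p/2$. By (4.10), for large $\beta$,
$$\Pr\Big(\max_{A\in\mathcal C_p}X_A>\frac{\beta p}2\Big)\le\sum_{i<i_0}e^{C(i+1)4^{-i}p-c\beta^22^{-3i/2}p}\le C\log(2p)\,e^{-c'\beta^2p^{1/4}}.$$
Condition (iii) says that $\mathbb E(e^{-X_A};\ \partial A\subset\partial s)\le e^{-\beta p}$. Hence
$$\Pr(\partial A\subset\partial s,\ X_A\le\beta p/2)\le e^{-\beta p/2}.$$
Also $|\mathcal C_p|\le e^{Cp}$ by (4.10). Summing over $p$, we see that the probability that $\partial A\subset\partial s$ for some $A\in\bigcup_p\mathcal C_p$ tends to zero as $\beta\to\infty$, uniformly in $x$ and $n$.

If $s_x\ne s_y$, then $\partial s$ contains a minimal cut between $x$ and $y$, and its smaller side contains one of the two points. So for large $\beta$ we have $\Pr(s_x\ne s_y)\le1/500$ for all $x,y$. The fraction of minority spins is at most the fraction of disagreeing ordered pairs. It therefore exceeds $1/100$ with probability at most $1/5$. Exchanging the roles of the two signs if necessary, we may assume that
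$$\Pr\big(\#\{x:s_x=-1\}\le N/100\big)\ge2/5.\tag{4.11}$$

*Step* 3: *one tail is too heavy for the variance.* By (i), $Y_n$ has no Fourier–Walsh component of degree one. By (ii), flipping one $h_x$ changes it by at most $N^{-1/2}$. Thus
$$\operatorname{Var}Y_n\le\tfrac12\sum_S|S|\,\hat Y_n(S)^2\le\tfrac18.$$
The bounded differences also give $\mathbb Ee^{tY_n}\le e^{t^2/8}$ for all real $t$. So $Y_n$ is tight, and its moments and exponential moments converge along any convergent subsequence. A Gaussian or degenerate limit would force
$$\lim\log\mathbb Ee^{tY_n}\le t^2/16\qquad\text{for all }t.\tag{4.12}$$

Fix $m>0$ and put $\theta=m/\sqrt N$. Select each site with probability $\theta$, independently of everything else. Let $h'$ be $h$ with the selected entries set to $+1$. On the event in (4.11), with conditional probability $1-o(1)$, at least $0.48\theta N$ selected sites have $h_x=-1$ and $s_x=1$, and at most $0.02\theta N$ selected sites have $s_x=-1$. Then (ii) gives
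$$\log\frac{k(h',\sigma)}{k(h,\sigma)}\ge0.455\,\gamma\theta N.$$
The conditional mean of this ratio given $(h,h')$ is $Z(h')/Z(h)$. By Markov's inequality, we conclude that $Y_n(h')-Y_n(h)\ge0.45m$ with probability at least $2/5-o(1)$. Each of $Y_n(h)$ and $Y_n(h')$ has standard deviation at most $1/2$. Chebyshev's inequality now gives $\mathbb EY_n(h')\ge0.45m-2$.

The relative entropy of the law of $h'$ with respect to that of $h$ tends to $m^2/2$. By the Gibbs variational principle, for $t>0$,
$$\liminf\log\mathbb Ee^{tY_n}\ge t(0.45m-2)-m^2/2.$$
With $m=0.45t$, the right side exceeds $t^2/10-2t$. This contradicts (4.12) for large $t$. $\square$

We now construct the examples. Fix a large even integer $K$, then a much larger integer $M$, and let $\varepsilon\in[M/3-1,M/3]$. Let $G$ be the distribution function of the binomial law with parameters $MN$ and $1/2$. The ratio of its weights at $i$ and $i-1$ is $(MN-i+1)/i$. This ratio is at least $2$ for $i\le MN/3$, and it equals $2+O(K/M)$ for $i=MN/3-O(KN)$. Summing the geometric tails, we get, for large $M$ and $n$,
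$$\begin{aligned}G(t)&\ge2\,G(t-1)&&\text{for }t\le MN/3,\\ G(t)&\le e^\gamma G(t-1)&&\text{for }(M/3-2-2dK)N\le t\le MN/3.\end{aligned}\tag{4.13}$$
Note that $0.99\gamma<\log2<\gamma$.

*Example* (a). The source is $\omega=h$. The database letter at $x$ has three components:

- a spin $s_x$, the spins being i.i.d. and uniform;
- a bit $a_e$ for each of the $d$ edges $e=\{x,y\}$ leaving $x$ in a positive direction, equal to $\mathbf 1\{s_x\ne s_y\}$ except for an independent error of probability $1/(1+2^K)$;
- an independent binomial variable $b_x$ with parameters $M$ and $1/2$.

This field is Gibbs and finitely dependent. Define the distortion at $x$ to be
$$\mathbf 1\{h_x\ne s_x\}+K\sum_ea_e+b_x.$$
Let $D$ be the sum over $C_n$ of the first two terms. Summing out $b$ gives $J_n=f(h)$, with $\nu$ the law of $\sigma=(s,a)$ on $C_n$ and $k=G(\varepsilon N-D)$. Condition (i) holds by symmetry, and (ii) follows from (4.13).

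Suppose that $\partial A\subset\partial s$. Let $\sigma'$ be obtained by reversing $s$ on $A$ and setting $a_e=0$ on $\partial A$. The bits on edges leaving $C_n$ are independent fair bits and play no role. Each edge of $\partial A$ with $a_e=0$ gains a factor $2^K$ in $\nu$. Each one with $a_e=1$ gains a factor at least $2^K$ in $k$. Thus
$$\nu(\sigma')k(h^A,\sigma')\ge2^{K|\partial A|}\nu(\sigma)k(h,\sigma).$$
The map $\sigma\mapsto\sigma'$ is at most $2^{|\partial A|}$-to-one, so (iii) holds with $\beta=(K-1)\log2$.

*Example* (b). Put $q=2^{K/2}$. Give each edge $e$ two labels $z_e^+,z_e^-\in\mathbb Z_q$, and give each site a sign $h_x$ and a word $b_x\in\{0,1\}^M$. All these variables are independent and uniform. The source letter is
$$\omega_x=\big(h_x,\ (z_e^+,z_e^-)_{e\ni x},\ b_x\big).$$
This is a local, finitely dependent, nearest-neighbor Markov field. A reproduction letter consists of a spin $s_x$, a guess $w_{x,e}\in\mathbb Z_q$ for each edge $e\ni x$, and a word $b'_x\in\{0,1\}^M$. The distortion at $x$ is
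$$\mathbf 1\{h_x\ne s_x\}+K\sum_{e\ni x}\mathbf 1\{w_{x,e}\ne z_e^{s_x}\}+\|b_x-b'_x\|_1.$$
The spin decides which labels must be described, so neighbors with equal spins can share a description.

Adding fixed constants to the labels and words preserves the source law. It also preserves the distortion, after a bijection of the reproductions. The same is true of reversing $h$ while exchanging $z^+$ and $z^-$. By the uniqueness in Lemma 4.1, $e^{-J_n}$ is an even function $Z(h)$ of $h$ alone.

Let $D$ again be the sum over $C_n$ of the first two terms, and let $\nu$ be optimal. Averaging over $z$ and $b$ gives
$$Z(h)=\sum_\sigma\nu(\sigma)k(h,\sigma),\qquad k(h,\sigma)=\mathbb E_z\,G(\varepsilon N-D).$$
So (i) holds, and (ii) follows from (4.13). Moreover, Lemma 4.1 gives
$$\mathbb E\big[k(h,\sigma)/Z(h)\big]\le1\qquad\text{for every }\sigma.\tag{4.14}$$

Suppose that $\partial A\subset\partial s$. Let $\sigma'$ be obtained by reversing $s$ on $A$ and setting both guesses on each edge of $\partial A$ to $0$. The numbers of wrong guesses on different edges are independent, and their laws change only on $\partial A$. On an edge of $\partial A$, the probability of no wrong guess rises from $q^{-2}$ to $q^{-1}$.

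Make this change one edge at a time, conditionally on the other edges, and let $t\le MN/3$ be the remaining distortion allowance. By (4.13), the conditional mean of $G$ is at most $(q^{-2}+2^{-K})G(t)=2q^{-2}G(t)$ before the change, and at least $q^{-1}G(t)$ after it. Hence
$$k(h^A,\sigma')\ge(q/2)^{|\partial A|}k(h,\sigma).$$
Since $h^A$ has the same law as $h$, (4.14) gives (iii) with $\beta=\log(q/2)$.

In both examples $J_n\ge-\log G(MN/3)\ge cN$, so $\mathcal R(\varepsilon)>0$. Lemma 4.7 completes the proof. $\square$

4.6. *Proof of Theorems* 3.1 *and* 3.2. Both reductions to $J_n$ are standard [8, 15].

Condition on $\omega$, and put $p=e^{-J_n}$. A union bound gives $\mathbb P(\mathbf W_n^\varepsilon\le w)\le wp$. For $w\ge N$, count the matches at positions in $2n\mathbb Z^d$ inside the largest cube of volume at most $w$. This count has mean at least $cwp/N$. By (3.1), its variance is at most a constant times its mean. So $\mathbb P(\mathbf W_n^\varepsilon>w)\le CN/(wp)$.

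It follows that $|\log\mathbf W_n^\varepsilon-J_n|\le2\log N$ with probability tending to one. Theorem 3.1 now follows from Theorems 2.4, 2.5 and 2.7(a), with the convergence of types theorem for its last assertion.

For Theorem 3.2, draw $m$ independent codewords from the optimal measure. The probability that none is within distortion $\varepsilon N$ of $\omega$ is at most
$$\Pr(J_n>\log m-\log n)+e^{-n}.$$
Conversely, apply (4.1) to the uniform measure on any codebook of size $m$. Its probability of failure is at least
$$\Pr(J_n>\log m+\log n)-1/n.$$
Suppose that $(J_n-\mathbb EJ_n)/\sqrt N$ converges in law along a subsequence. By these two bounds, $(\log\mathbf M_n(\varepsilon,\alpha)-\mathbb EJ_n)/\sqrt N$ converges to the upper $\alpha$-quantile of the limit, at every continuity point of the quantile function. For $d=2$, Theorem 2.4 gives the expansion. In Example (b), an expansion of the stated form would make the limiting quantile function affine in $z_\alpha$, contrary to Theorem 2.7. $\square$
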